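\documentclass[11pt]{article}
\usepackage{amsmath, amsthm}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}

\begin{document}
\title{Monotonicity in Dirichlet Bandits by Imitation of Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Dirichlet bandit, two arms have unknown reward distributions with independent Dirichlet process priors, and a player chooses between them $n$ times to maximize the expected discounted reward. Yu (2011) showed that the value of this problem (i) increases with the prior mean distribution of an arm, in the increasing convex order, and (ii) decreases with the prior weight of an arm. The second result settled a conjecture of Clayton and Berry (1985). We give short proofs of both under the original hypotheses. For (ii), a player with the smaller prior weight replaces a random fraction of the observations by artificial ones, and in this way matches the expected payoff of any given strategy for the larger weight. The argument needs no dynamic programming, no convexity of the value, and no approximation of the prior. It also shows that the break-even value of a one-armed bandit decreases strictly.

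{\bf Keywords:} coupling; Dirichlet bandits; increasing convex order; prior weight; randomized strategies.

{\bf MSC 2020:} Primary 62L05, 62C10; Secondary 60E15, 60G57.
\end{abstract}

\section{Introduction}
A bandit problem asks how to sample from several populations when each observation is both a reward and a source of information (Berry and Fristedt 1985). We study the nonparametric version due to Clayton and Berry (1985) and Chattopadhyay (1994). There are two independent arms. Arm $i$ yields i.i.d.\ observations from a random distribution $P_i$ with Dirichlet process prior ${\rm DP}(\alpha_i)$. Here $\alpha_i=M_iF_i$, where $M_i>0$ is the {\it prior weight}, and the {\it prior mean} $F_i$ is a distribution on $\mathbf{R}$ with a finite first moment. At each of $n$ stages a {\it strategy} picks an arm as a measurable function of the history. If $Z_i$ is observed at stage $i$, the payoff is $\sum_{i=1}^n a_iZ_i$, where $A_n=(a_1,\ldots,a_n)$ is a nonnegative discount sequence with sum $\sigma>0$. The {\it value} $W(\alpha_1,\alpha_2;A_n)$ is the supremum of the expected payoff over all strategies. A strategy that uses auxiliary randomness, independent of the arms, cannot exceed this value, as one sees by conditioning on that randomness.

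Among arms with the same prior mean, one with a smaller weight offers more to learn and ought to be worth more. Clayton and Berry (1985) conjectured this for the break-even value of a one-armed bandit. Gittins and Wang (1992) established it for Bernoulli arms under geometric discounting. Yu (2011; see also Yu 2017) proved the general statement (Theorem~\ref{thm2} below), together with monotonicity in the prior mean (Theorem~\ref{thm1}). Yu's argument is the only earlier proof that we know. It uses three inductions on the horizon, one for a convexity property of $W$ and one for each theorem. The prior weight theorem further requires an induction on the number of support points of the prior mean, and two approximations that lead from finite to bounded to arbitrary support. Convexity methods also underlie the related comparisons of Bayraktar and Wang (2026) for one-parameter exponential families.

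We compare strategies directly. To show that one bandit is worth at least as much as another, we let a player of the first follow a strategy designed for the second, feeding it altered observations. This idea goes back to the comparison of experiments (Blackwell 1953). Yao (2006, Lemma~1) applied it to the Gittins index of a normal arm, where it suffices to add independent normal noise. For Dirichlet arms we use the classical decomposition of a Dirichlet process as a beta mixture of two independent ones (Ethier and Griffiths 1993), which is tied to Bernoulli marking of the atoms (James 2010, Section~2). The closest distributional result is that of Letac and Piccioni (2018), who show that the random mean $\int x\,P({\rm d}x)$ of $P\sim{\rm DP}(MF)$ decreases with $M$ in the convex order. Our contribution is to read the decomposition as a family of strategies, and to average their payoffs with the mixing proportion as a weight. The proof of the main result, Theorem~\ref{thm2}, uses only Lemmas~\ref{lem1} and~\ref{lem2} and does not depend on Theorem~\ref{thm1}.

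We write $m(p)$ for the mean of a distribution $p$ and $\delta_x$ for a point mass at $x$. For distributions with finite means, $F\leq_{\rm icx}\tilde F$ says that $\int\phi\,{\rm d}F\leq\int\phi\,{\rm d}\tilde F$ for all increasing convex $\phi$. We need three standard facts about $D\sim{\rm DP}(MH)$, where $H$ is a distribution on $\mathbf{R}$ or $\mathbf{R}^2$. The first two are in Ferguson (1973) and the third is due to Sethuraman (1994).
\begin{itemize}
\item[(D1)] By definition, for each finite Borel partition $(C_l)$, the vector $(D(C_l))$ is distributed as $(G_l/G)$, where the $G_l$ are independent gamma variables with shapes $MH(C_l)$ and unit scale, and $G=\sum_l G_l$. (Shape zero means $G_l=0$.) The vector $(G_l/G)$ is independent of $G$.
\item[(D2)] In a sample $z_1,z_2,\ldots$ from $D$, the law of $z_k$ given its predecessors is $(MH+\sum_{j<k}\delta_{z_j})/(M+k-1)$.
\item[(D3)] One may take $D=\sum_{j\geq1}w_j\delta_{\zeta_j}$, where the $\zeta_j$ are i.i.d.\ from $H$, and the weights $w_j\geq0$ sum to one, are independent of $(\zeta_j)$, and have a joint law depending only on $M$.
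\end{itemize}
By (D3), $E\int|x|\,D({\rm d}x)=\int|x|\,H({\rm d}x)$. Hence all the random means and series below are absolutely integrable.

\section{Prior mean monotonicity}
Fix $\alpha_2$, $A_n$ and a nonrandomized strategy $\tau$. For a distribution $q$, run $\tau$ with i.i.d.\ observations from $q$ on arm 1, while arm 2 keeps its ${\rm DP}(\alpha_2)$ prior. Let $I_i$ indicate that arm 1 is chosen at stage $i$, and put
$$s(q)=E\sum_{i=1}^n a_iI_i,\qquad t(q)=E\sum_{i=1}^n a_i(1-I_i)Z_i.$$
These are bounded measurable functions of $q$, and $s\geq0$. Lemma~\ref{lem1} separates what $\tau$ is shown from what it is paid.

\begin{lemma}
\label{lem1}
Suppose that the $k$th pull of arm 1 pays $X_k$, but $\tau$ is shown a signal $\xi_k$ in its place. If the pairs $(\xi_k,X_k)$ are i.i.d.\ and independent of arm 2, with $\xi_k\sim q$, $X_k\sim p$ and $E|X_k|<\infty$, then the expected payoff is $s(q)m(p)+t(q)$.
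\end{lemma}
\begin{proof}
The selections depend only on the signals and on arm 2, so arm 2 contributes $t(q)$. Let $I_{ik}$ indicate that the $k$th pull of arm 1 occurs at stage $i$. It is determined by $\xi_1,\ldots,\xi_{k-1}$ and arm 2, and is therefore independent of $X_k$. Thus arm 1 contributes $\sum_{i,k}a_iE[I_{ik}X_k]=s(q)m(p)$.
\end{proof}

Taking $\xi_k=X_k$ and averaging over the prior, we find that the expected payoff of $\tau$ in the $(\alpha_1,\alpha_2;A_n)$ bandit is
\begin{equation}
\label{payoff}
E[s(Q)m(Q)+t(Q)],\qquad Q\sim{\rm DP}(\alpha_1).
\end{equation}
Our first application compares two prior means at a common weight.

\begin{theorem}[Yu 2011]
\label{thm1}
Let $F\leq_{\rm icx}\tilde F$ be distributions with finite means. For every $M>0$,
$$W(MF,\alpha_2;A_n)\leq W(M\tilde F,\alpha_2;A_n).$$
\end{theorem}
\begin{proof}
By a theorem of Strassen (1965; see Shaked and Shanthikumar 2007, Theorem 4.A.5), there are random variables $U\sim F$ and $V\sim\tilde F$ with $E[V|U]\geq U$. Let $H$ be their joint law.

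In the $(M\tilde F,\alpha_2;A_n)$ bandit, follow $\tau$ with these signals. On receiving the $k$th observation $X_k$ from arm 1, draw $\xi_k$ from the conditional law of the first coordinate, given that the second equals $X_k$, under
$$H_k=\frac{MH+\sum_{j<k}\delta_{(\xi_j,X_j)}}{M+k-1}.$$
The earlier signals were made from $X_1,\ldots,X_{k-1}$ and independent randomness. So, by (D2), the law of $X_k$ given the earlier pairs is the second marginal of $H_k$, and that of $(\xi_k,X_k)$ is $H_k$. By (D2) again, the pairs are distributed as a sample from $D\sim{\rm DP}(MH)$. They are independent of arm 2.

Write $D=\sum_jw_j\delta_{(U_j,V_j)}$ as in (D3). Its first marginal is $Q=\sum_jw_j\delta_{U_j}\sim{\rm DP}(MF)$. Applying Lemma~\ref{lem1} given $D$, we get
$$W(M\tilde F,\alpha_2;A_n)\geq E\Big[s(Q)\sum_jw_jV_j+t(Q)\Big]\geq E\Big[s(Q)\sum_jw_jU_j+t(Q)\Big].$$
For the second inequality, condition on all the $w_j$ and $U_j$, and use $s\geq0$ and $E[V_j|U_j]\geq U_j$. By (\ref{payoff}), the last expression is the expected payoff of $\tau$ in the $(MF,\alpha_2;A_n)$ bandit. Take the supremum over $\tau$.
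\end{proof}

In the one-armed bandit, arm 2 pays a known constant $\lambda$. Define
\begin{equation}
\label{Lambda}
\Lambda(\alpha;A_n)=\inf\{\lambda:\ W(\alpha,\delta_\lambda;A_n)\leq\lambda\sigma\}.
\end{equation}
The sequence $A_n$ is called {\it regular} if its tail sums $\sigma_j=\sum_{i\geq j}a_i$ satisfy $\sigma_{j+1}^2\geq\sigma_j\sigma_{j+2}$ for all $j$. For regular $A_n$ with $a_1>0$, the number (\ref{Lambda}) is the usual {\it break-even value}: it is finite, and at $\lambda=\Lambda(\alpha;A_n)$ the value is $\lambda\sigma$ and each arm is the first choice of some optimal strategy (Berry and Fristedt 1985, Chapter~5; Clayton and Berry 1985). By (\ref{Lambda}), a comparison of values for all $\lambda$ passes to $\Lambda$.

\begin{corollary}
\label{coro1}
Under the hypotheses of Theorem~\ref{thm1}, $\Lambda(MF;A_n)\leq\Lambda(M\tilde F;A_n)$.
\end{corollary}

\section{Prior weight monotonicity}
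We now hold the prior mean fixed and vary the weight.

\begin{theorem}[Yu 2011]
\label{thm2}
For every distribution $F$ on $\mathbf{R}$ with a finite mean, and all $0<M<\tilde M$,
$$W(MF,\alpha_2;A_n)\geq W(\tilde MF,\alpha_2;A_n).$$
\end{theorem}

Together with (\ref{Lambda}), this gives the monotonicity conjectured by Clayton and Berry (1985).

\begin{corollary}
\label{coro2}
Under the hypotheses of Theorem~\ref{thm2}, $\Lambda(MF;A_n)\geq\Lambda(\tilde MF;A_n)$.
\end{corollary}

The proof rests on Lemma~\ref{lem2}, which is the decomposition mentioned in Section~1 together with two conditional expectations. Put $\rho=M/\tilde M$.

\begin{lemma}
\label{lem2}
Let $P\sim{\rm DP}(MF)$, $R\sim{\rm DP}((\tilde M-M)F)$ and $B\sim{\rm Beta}(M,\tilde M-M)$ be independent, and let $Q=BP+(1-B)R$. Then $Q\sim{\rm DP}(\tilde MF)$, and
\begin{equation}
\label{cond}
E[B\,|\,Q]=\rho,\qquad E[B\,m(P)\,|\,Q]=\rho\,m(Q).
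\end{equation}
\end{lemma}
\begin{proof}
Only the joint law matters, so we may start from $Q$ and construct the rest. Let $Q=\sum_jw_j\delta_{U_j}\sim{\rm DP}(\tilde MF)$ as in (D3). Take i.i.d.\ ${\rm Bernoulli}(\rho)$ marks $\epsilon_j$, independent of all the $w_j$ and $U_j$, and define $B$, $P$ and $R$ by
$$B=\sum_jw_j\epsilon_j,\qquad BP=\sum_jw_j\epsilon_j\delta_{U_j},\qquad (1-B)R=\sum_jw_j(1-\epsilon_j)\delta_{U_j}.$$
Then $Q=BP+(1-B)R$ and $B\,m(P)=\sum_jw_j\epsilon_jU_j$. Averaging over the marks gives (\ref{cond}).

It remains to check the law of $(P,R,B)$. By (D3), $\sum_jw_j\delta_{(U_j,\epsilon_j)}$ is a Dirichlet process whose parameter is $MF$ on $\mathbf{R}\times\{1\}$ and $(\tilde M-M)F$ on $\mathbf{R}\times\{0\}$. Its normalized restrictions to these two lines are $P$ and $R$, and $B$ is the mass of the first line. Partition each line into finitely many sets and apply (D1). We obtain two independent groups of gamma variables, whose totals $G$ and $G'$ have shapes $M$ and $\tilde M-M$. The proportions within the groups represent $P$ and $R$ on these partitions. They are independent of each other and of $(G,G')$, and $B$ is represented by $G/(G+G')$. Since the partitions are arbitrary, $(P,R,B)$ has the stated law.
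\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix a strategy $\tau$, with $s$ and $t$ as in Section~2. For $b\in(0,1)$ and a distribution $r$, let $\tau_{b,r}$ be the following randomized strategy for the $(MF,\alpha_2;A_n)$ bandit. Follow $\tau$, but toss a coin after each pull of arm 1. With probability $b$ show $\tau$ the true observation, and otherwise show it an independent draw from $r$.

Given the distribution $P\sim{\rm DP}(MF)$ of arm 1, the signals have distribution $bP+(1-b)r$. Lemma~\ref{lem1} therefore gives
\begin{equation}
\label{key}
W(MF,\alpha_2;A_n)\geq E\big[s(bP+(1-b)r)\,m(P)+t(bP+(1-b)r)\big].
\end{equation}
Take $B$, $R$ and $Q$ as in Lemma~\ref{lem2}. Since $P$ is independent of $(B,R)$, (\ref{key}) implies
$$W(MF,\alpha_2;A_n)\geq E[s(Q)m(P)+t(Q)\,|\,B,R].$$
Multiply by $B$, take expectations, and use (\ref{cond}):
\begin{equation}
\label{average}
\rho\,W(MF,\alpha_2;A_n)\geq E[s(Q)\,B\,m(P)+t(Q)\,B]=\rho\,E[s(Q)m(Q)+t(Q)].
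\end{equation}
By (\ref{payoff}), the last expectation is the expected payoff of $\tau$ in the $(\tilde MF,\alpha_2;A_n)$ bandit. Divide by $\rho$ and take the supremum over $\tau$.
\end{proof}

{\bf Remark 1.} Weighting by $B/\rho$ turns the law of $B$ into ${\rm Beta}(M+1,\tilde M-M)$. The proof thus gives an explicit recipe. Before play, draw $b$ from this beta law and, independently, $r$ from ${\rm DP}((\tilde M-M)F)$; then use $\tau_{b,r}$. The expected payoff under weight $M$ is exactly that of $\tau$ under weight $\tilde M$.

\medskip
{\bf Remark 2.} The other arm and the horizon enter only through the bounded functions $s$ and $t$. Both proofs therefore apply to any finite number of independent arms, with $t$ collecting the payoff from all arms but the first. They also apply to an infinite horizon with $\sum_ia_i<\infty$.

\medskip
Clayton and Berry (1985) further conjectured that Corollary~\ref{coro2} is strict under uniform discounting when $n\geq2$ and $F$ is nondegenerate. Yu (2011, Remark~2) outlines how to obtain this by modifying the inductive proof. Here it follows because $\tau_{b,r}$ sometimes discards every observation from arm 1.

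\begin{proposition}
\label{prop1}
If $A_n$ is regular, $n\geq2$, $a_1,a_2>0$, and $F$ is not a point mass, then the inequality in Corollary~\ref{coro2} is strict.
\end{proposition}
\begin{proof}
Suppose both break-even values equal $\lambda$, and take $\alpha_2=\delta_\lambda$. Both bandits then have value $\lambda\sigma$. Put $\mu=m(F)$. Always pulling arm 1 earns $\mu\sigma$, so $\lambda\geq\mu$. If $\lambda=\mu$, pull arm 1 at stage 1, pull it again at stage 2 if $X_1>\mu$, and use arm 2 at all other times. Under weight $M$ this earns $\lambda\sigma+a_2E(X_1-\mu)^+/(M+1)>\lambda\sigma$, which is impossible. Hence $\lambda>\mu$.

Choose $\tau$ optimal under weight $\tilde M$ and starting with arm 1, so that $s\geq a_1$. Toss the $n$ coins of $\tau_{b,r}$ in advance. With probability $(1-b)^n>0$ they all call for replacement. Given this event, Lemma~\ref{lem1} shows that the expected payoff is
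$$s(r)\mu+(\sigma-s(r))\lambda\leq\lambda\sigma-a_1(\lambda-\mu)<\lambda\sigma.$$
Given any other outcome of the coins, it is at most the value $\lambda\sigma$. Thus (\ref{key}) is strict for all $b$ and $r$, and so the inequality in (\ref{average}) is strict. But both of its sides equal $\rho\lambda\sigma$, a contradiction.
\end{proof}

\end{document}
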